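# Optimal rates for every link in the monotone single index model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the index of a single index model can be estimated when the link is only known to be monotone. The answer is given, link by link, by an explicit quantity $I_n$ that takes the place of the Fisher information. We construct one estimator, free of tuning parameters, whose error has order $I_n^{-1/2}$ for all bounded monotone links, with no logarithmic factor. This order cannot be improved, even if the link is known up to a small smooth deformation of its argument. The two bounds agree whenever the link is Lipschitz near the two ends of the range of the index. The rate is then $n^{-1/2}$ exactly when the link has a square integrable derivative, $n^{-1}$ exactly when it has a jump, and strictly in between otherwise. For singular links, not knowing the link can cost a power of $n$. We also give confidence sets with finite sample coverage and a diameter of the optimal order.

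## 1. Introduction

In a single index model, the regression of a response $Y$ on a covariate $X\in\mathbb R^d$ has the form $E(Y|X)=\psi_0(\alpha_0^TX)$. The unit vector $\alpha_0$ is the parameter of interest and the link $\psi_0$ is unknown. Often the link is known to be monotone, while nothing guarantees that it is smooth. The main examples are the binary choice and current status regression models, where $\psi_0$ is the distribution function of an unobserved disturbance (Cosslett, 1983).

Estimators of $\alpha_0$ fall into two groups. Those in the first group smooth the data (Ichimura, 1993; Klein and Spady, 1993; Hristache et al., 2001; Kuchibhotla and Patra, 2020). Those in the second rely on monotonicity. They include the rank estimators of Han (1987) and Cavanagh and Sherman (1998), and the least squares estimator, for which Balabdaoui, Durot and Jankowski (2019) proved an error bound of order $n^{-1/3}$.

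Building on Groeneboom and Hendrickx (2018), Balabdaoui, Groeneboom and Hendrickx (2019) showed that a score equation based on the isotonic estimator of the link gives a $\sqrt n$-consistent estimator with no bandwidth. See also Balabdaoui and Groeneboom (2021). Their estimator uses only monotonicity, but their theorem needs a continuously differentiable link. The limit theory for rank estimators likewise assumes smoothness (Sherman, 1993). This leaves a basic question unanswered: how accurately can $\alpha_0$ be estimated if monotonicity is all we know?

The answer is not always $n^{-1/2}$. A link with a single step gives a change plane model, where the rate is $n^{-1}$ (Yu and Fan, 2021). Cusps of known shape give intermediate rates (Ibragimov and Has'minskii, 1981). Saidi and Kuchibhotla (2026) allow unknown links of bounded variation in a more general model, and obtain nonparametric rates. For the simpler location problem, Compton and Valiant (2025) and Wang and Gao (2026) study when the rate for a known shape can be reached adaptively. The former use step densities to show that this can fail.

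In this paper we find the rate for a general monotone link. We attach to each link a number $I_n$ that lies between orders $n$ and $n^2$. Theorem 1 gives an estimator with error of order $I_n^{-1/2}$, uniformly over all bounded monotone links and with no smoothness condition on the design. Theorem 2 gives the corresponding lower bound at each link. Theorem 3 gives honest confidence sets that adapt to this rate.

Several ingredients have earlier sources. Our criterion is a weighted form of that of Cavanagh and Sherman (1998), and weighted rank criteria were studied in smooth models by Subbotin (2008). Alternating between the index and the weights recalls Hristache et al. (2001), and the use of nets goes back to Le Cam (1973) and Birgé (1983). Our local bandwidth is the familiar one that governs the pointwise error of isotonic regression (Cator, 2011). Finite sample inference from sign restrictions in binary choice appears in Rosen and Ura (2025).

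## 2. The single index model with an arbitrary monotone link

We observe $n\ge6$ independent copies of $(X,Y)$, where
$$Y=\psi_0(\alpha_0^TX)+\varepsilon,\qquad E(\varepsilon|X)=0 .$$
Here $d\geq2$, the vector $\alpha_0$ lies on the unit sphere $\mathcal S_{d-1}$, and $\psi_0:\mathbb R\to\mathbb R$ is nondecreasing. For a nondecreasing function $\psi$, put $\Delta_\psi(u,s)=\psi(u+s)-\psi(u-s)$.

**Definition 1.** The *local bandwidth* of $\psi$ at $u$, and the *information* of $\psi$ on a compact interval $J$, are
$$h_{n,\psi}(u)=\min\Big[1,\ \inf\{s>0:\ ns\,\Delta_\psi(u,s)^2\ge1\}\Big],\qquad I_n(\psi;J)=\int_J h_{n,\psi}(u)^{-3}\,du .$$

The local bandwidth is the shortest distance over which $n$ observations reveal that $\psi$ increases. A block of length $h=h_{n,\psi}(u)$ acts like one change plane and locates $\alpha_0$ to within $h$. The integral adds up the precisions $h^{-2}$ of these blocks.

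**Proposition 1.** *Let $\psi$ be nondecreasing with $|\psi|\le K_0$ and Stieltjes measure $\mu$. Write $h=h_{n,\psi}$, $J=[a,b]$ and $I_n=I_n(\psi;J)$. With constants $c,C>0$ depending only on $K_0$ and $b-a>0$:*

(i) $\displaystyle c\sqrt n\int_Jh^{-3/2}d\mu\le I_n\le C\Big(1+\sqrt n\int_{[a-2,b+2]}h^{-3/2}d\mu\Big).$

(ii) $cn\{\psi(b)-\psi(a)\}^2\le I_n\le Cn^2$.

(iii) *If $\psi$ is absolutely continuous with $\psi'\in L_2(\mathbb R)$, then $I_n/n\to4\int_J\psi'^2$. Conversely, if $\liminf I_n/n<\infty$, then $\psi$ is absolutely continuous on $(a,b)$ with $\psi'\in L_2(a,b)$.*

(iv) *If $\psi$ has a jump in $J$, then $I_n\asymp n^2$. If $\psi$ is continuous, then $I_n=o(n^2)$.*

## 3. The least squares estimator (LSE) for the link and its local bandwidth

Split the sample into parts $\mathcal D_1,\mathcal D_2,\mathcal D_3$ of size $m=\lfloor n/3\rfloor$. The third part is used only for the confidence set.

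For $\gamma\in\mathcal S_{d-1}$, let $\hat\psi_\gamma$ minimize $\sum_{i\in\mathcal D_1}\{Y_i-\psi(\gamma^TX_i)\}^2$ over nondecreasing $\psi$. We take it to be a right-continuous step function that jumps only at data points. Let $\hat h_\gamma=h_{m,\hat\psi_\gamma}$ be its local bandwidth. Let $\hat t_\gamma(u)$ be the distance from $u$ to the complement of $[\min_{\mathcal D_1}\gamma^TX_i,\max_{\mathcal D_1}\gamma^TX_i]$. For a resolution $\delta>0$, define the weight function
$$w_{\gamma,\delta}(u)=\hat t_\gamma(u)^{7d}\,\{\hat h_\gamma(u)+\delta\}^{-3/2}.$$
The second factor emphasizes the places where the link is steep. The first suppresses the spikes of the LSE at the two ends. We have not tried to optimize its exponent.

## 4. Rank estimation of the regression parameter

### 4.1 The estimator

On the second part of the sample we compute
$$Q_{\gamma,\delta}(\alpha)=\frac1{m(m-1)}\sum_{i\ne k\in\mathcal D_2}w_{\gamma,\delta}(\gamma^TX_i)\,(Y_i-Y_k)\,\operatorname{sgn}\{\alpha^T(X_i-X_k)\}.$$
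By monotonicity, its conditional expectation is maximal at $\alpha_0$ for any nonnegative weights. Errors in the weights therefore cause no bias.

Let $\delta_j=2^{1-j}$, and let $j_n$ be the largest $j$ with $\delta_j\ge1/m$. Fix maximal $\delta_j/2$-separated subsets $\Gamma_j$ of the sphere, and a countable dense subset $\mathcal A$. Start from a fixed $\gamma_0\in\Gamma_0$, and for $j=0,\dots,j_n$ do the following.

1. Let $\beta_j$ maximize $Q_{\gamma_j,\delta_j}$ over $\{\alpha\in\mathcal A:\|\alpha-\gamma_j\|<2\delta_j\}$.
2. Let $\gamma_{j+1}$ be the point of $\Gamma_{j+1}$ nearest to $\beta_j$.

The criterion takes finitely many values, so the maximum is attained. Ties are broken by a fixed enumeration. The estimator is $\hat\alpha_n=\gamma_{j_n+1}$. No stopping rule is needed: once the resolution is too fine for the data, the remaining steps are too short to do harm.

### 4.2 The confidence set

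Let $Q'_{\gamma,\delta}$ be the same criterion, with the same weights, computed on $\mathcal D_3$. If $\delta_{j+1}<\|\alpha-\hat\alpha_n\|\le\delta_j$ for some $j\le j_n$, write
$$Q'_{\gamma_j,\delta_j}(\beta_j)-Q'_{\gamma_j,\delta_j}(\alpha)=\sum_{i\in\mathcal D_3}c_i(\alpha)Y_i .$$
With $w_i=w_{\gamma_j,\delta_j}(\gamma_j^TX_i)$, the coefficients are
$$c_i(\alpha)=\frac1{m(m-1)}\sum_{k\ne i}(w_i+w_k)\big[\operatorname{sgn}\{\beta_j^T(X_i-X_k)\}-\operatorname{sgn}\{\alpha^T(X_i-X_k)\}\big].$$
Given a critical value $\zeta\geq0$, we reject $\alpha$ if $\sum_ic_i(\alpha)Y_i>\zeta\{\sum_ic_i(\alpha)^2\}^{1/2}$. Points within $\delta_{j_n+1}$ of $\hat\alpha_n$ are never rejected. The confidence set $\mathcal C_n$ consists of all points not rejected.

## 5. Behavior of the estimator and optimality of its rate

All results are proved in the Supplementary Material. Let $[a_0,b_0]$ be the range of $\alpha_0^TX$, and put $J_\eta=[a_0+\eta,b_0-\eta]$.

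**Theorem 1 (upper bound).** *Assume the following.*

- **A1.** *The support $\mathcal X$ of $X$ is convex, contains a ball of radius $\rho>0$, and lies in the ball $\mathcal B(0,R)$, where $R\ge1$. On $\mathcal X$, the covariate has a density bounded between positive constants $\underline c$ and $\bar c$.*
- **A2.** *The link is nondecreasing and $|\psi_0|\le K_0$.*
- **A3.** *$E(\varepsilon^6|X)\le\sigma^6$.*

*For each $\eta\in(0,\rho/2]$ there is a constant $C$, depending only on $\eta$, $d$ and the constants in A1–A3, such that for all $n\geq6$ and $x>0$,*
$$P\Big(\|\hat\alpha_n-\alpha_0\|>x\,I_n(\psi_0;J_\eta)^{-1/2}\Big)\le Cx^{-1/6}.$$

**Discussion of Assumptions A1–A3.** Neither the link nor the design density has to be continuous. The errors may depend on $X$, so binary responses are covered. The estimator uses neither $\eta$ nor any constant in the assumptions. By Proposition 1(ii), it is $\sqrt n$-consistent uniformly over all links that increase by a given amount on $J_\eta$.

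For the lower bound, put
$$r_n=I_n(\psi_0;[-R,R])^{-1/2}.$$
For $0<\nu\le1/2$, let $\Phi_{n,\nu}$ be the set of continuously differentiable maps $\phi:\mathbb R\to\mathbb R$ with
$$|\phi'(u)-1|\le\nu,\qquad|\phi(u)-u|\le\nu\,h_{n,\psi_0}(u)\qquad\text{for all }u .$$
The links $\psi_0\circ\phi$ have the same jump sizes as $\psi_0$ and singularities of the same type. We write $P_{\alpha,\psi}$ for the law of the sample under index $\alpha$ and link $\psi$.

**Theorem 2 (lower bound).** *Assume A1 and A2. Suppose either that $\varepsilon$ is $N(0,\sigma^2)$ and independent of $X$, with $\sigma>0$, or that $Y$ is binary and $\tau\le\psi_0\le1-\tau$ for some $\tau>0$. There is a constant $c_0>0$, depending only on $d$ and the constants in these assumptions, with the following property. For all $n$ and $\nu$, every $\alpha_1\in\mathcal S_{d-1}$ with $\|\alpha_1-\alpha_0\|=2c_0\nu r_n$, and every estimator $\tilde\alpha_n$,*
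$$\max_{l=0,1}\ \sup_{\phi\in\Phi_{n,\nu}}P_{\alpha_l,\psi_0\circ\phi}\big(\|\tilde\alpha_n-\alpha_l\|\ge c_0\nu r_n\big)\ge\frac25 .$$

The two theorems differ only in the interval of integration. A condition at the two ends removes this difference.

**Corollary 1 (the exact rate).** *Assume the conditions of Theorem 2, and also:*

- **A4.** *The link $\psi_0$ is not constant on $(a_0,b_0)$. For some $\eta>0$, it is Lipschitz on $(-\infty,a_0+2\eta]$ and on $[b_0-2\eta,\infty)$.*

*Then the following statements hold.*

(i) *$\|\hat\alpha_n-\alpha_0\|=O_p(r_n)$, and the corresponding bound holds uniformly over the parameters in Theorem 2. Thus $r_n$ is the local minimax rate at $\psi_0$.*

(ii) *If $\psi_0$ is absolutely continuous with $\psi_0'\in L_2$, then $r_n\asymp n^{-1/2}$. If $\psi_0$ has a jump, then $r_n\asymp n^{-1}$. In all other cases, $\sqrt n\,r_n\to0$ and $nr_n\to\infty$.*

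(iii) *Let $\Phi$ be the open ball of radius $1/2$ around the identity in the norm $\sup|\phi|+\sup|\phi'|$ of $C^1(\mathbb R)$. For any estimators $\tilde\alpha_n$ and any sequence $s_n=o(r_n)$, the pairs $(\alpha,\phi)$ with $P_{\alpha,\psi_0\circ\phi}(\|\tilde\alpha_n-\alpha\|>s_n)\to0$ form a meagre subset of $\mathcal S_{d-1}\times\Phi$.*

The values of $\psi_0$ outside $[a_0,b_0]$ may be chosen constant, so the Lipschitz condition concerns only arbitrarily small neighborhoods of $a_0$ and $b_0$. Part (iii) shows that the lower bound also applies to generic fixed links.

**Theorem 3 (confidence sets).** *Let $0<q<1$.*

(i) *For every distribution of $X$, every nondecreasing link and every $n\geq6$, we have $P(\alpha_0\in\mathcal C_n)\ge1-q$ in each of the following cases: $\operatorname{Var}(Y|X)\le\sigma^2$ and $\zeta=\sigma/\sqrt q$; or $0\le Y\le1$ and $\zeta=\{\frac12\log(1/q)\}^{1/2}$.*

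(ii) *Under the conditions of Theorem 1,*
$$P\Big(\operatorname{diam}\mathcal C_n>x\,I_n(\psi_0;J_\eta)^{-1/2}\Big)\le C(1+\zeta)x^{-1/6}.$$

**Remark 1.** Any point of a confidence set is an estimator. So by Theorem 2, under A4 and for $q<2/5$, no honest set has a diameter of smaller order, locally uniformly. In the binary choice model, $\mathcal C_n$ requires no input other than $q$.

### 5.1 The rate for particular links

In the following examples all singularities lie in a fixed interval $J_\eta$, and the link is Lipschitz away from them.

| Link | $r_n$, up to constants |
|---|---|
| Square integrable derivative | $n^{-1/2}$ |
| Cusp $\operatorname{sgn}(u-v)\lvert u-v\rvert^{1/2}$ | $(n\log n)^{-1/2}$ |
| Cusp $\operatorname{sgn}(u-v)\lvert u-v\rvert^{p}$, $0<p<1/2$ | $n^{-1/(2p+1)}$ |
| Cantor type of dimension $0<p<1$ | $n^{-(p+2)/(4p+2)}$ |
| $K\le n^{1/3}$ steps of height $1/K$, at spacing $\asymp1/K$ | $K^{3/2}/n$ |
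| Any link with a jump | $n^{-1}$ |

To verify the table, put $h_*=n^{-1/(2p+1)}$. At a cusp, $\Delta_{\psi_0}(v+z,s)\asymp s(|z|+s)^{p-1}$ for small $z$ and $s$. Hence $h_{n,\psi_0}(v+z)^{-3}\asymp n(|z|+h_*)^{2p-2}$, and we integrate over $z$.

Cantor type means that $\mu=d\psi_0$ satisfies $\mu([v-s,v+s])\asymp s^p$ for $s\le1$ and $v$ in its support. There the local bandwidth has order $h_*$. At the steps of the staircase it has order $K^2/n$. In both cases Proposition 1(i) gives the rate.

**Remark 2 (the cost of an unknown link).** For a link of Cantor type and small $\delta=\|\alpha-\alpha_0\|$,
$$E\{\psi_0(\alpha^TX)-\psi_0(\alpha_0^TX)\}^2\asymp\delta^{1+p}.$$
The upper bound holds even for the envelope $\Delta_{\psi_0}(\alpha_0^TX,R\delta)$, which is $O(\delta^p)$ and has mean $O(\delta)$. For the lower bound, fix $v$ in the support of $\mu$. The interval between the two indices covers $[v-c\delta,v+c\delta]$ with probability at least $c\delta$, and we integrate over $\mu(dv)$.

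If the link is known, least squares therefore has rate $n^{-1/(1+p)}$ (van der Vaart and Wellner, 1996, Theorem 3.2.5). This is faster than $r_n$ by a power of $n$. For the Cantor function the exponents are $0.613$ with known link and $0.582$ with unknown link. For smooth links, by contrast, ignorance of the link costs only a constant.

## 6. Summary

The information $I_n$ determines the rate at which the index can be estimated under monotonicity alone. A rank criterion, weighted by the local bandwidth of the isotonic LSE, attains this rate without tuning and yields honest confidence sets of the same size.

The results concern rates in fixed dimension, and we make no claim about efficiency constants or practical performance. Two cases are not settled by the matching bounds. One is a link whose strongest singularities lie at the very ends of the range of the index. The other is a binary model whose success probability reaches $0$ or $1$. Theorems 1 and 3 hold in both cases, but their rate need not be optimal there.

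---

# Supplementary Material

## A. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line and depend only on the quantities allowed in the statement being proved. We use four facts.

**(F1)** The isotonic regression of $y_1,\dots,y_n$ at position $k$ equals $\max_{i\le k}\min_{l\ge k}\bar y_{i:l}=\min_{l\ge k}\max_{i\le k}\bar y_{i:l}$, where $\bar y_{i:l}$ is the average of $y_i,\dots,y_l$ (Robertson et al., 1988, Theorem 1.4.4).

**(F2)** If $\varepsilon_i$ are independent and centered with $E\varepsilon_i^6\le\sigma^6$, then $E\max_{l\ge N}\bar\varepsilon_{1:l}^{\,6}\le C\sigma^6N^{-3}$. This follows from the inequalities of Doob and Marcinkiewicz–Zygmund, applied on the blocks $2^iN\le l<2^{i+1}N$.

**(F3)** Let $\mathcal K$ be a countable VC-subgraph class of symmetric functions of two observations, with symmetric envelope $F$. Let $\bar F$ be $F$ integrated over one argument. The corresponding U-statistics satisfy
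$$E\sup_{f\in\mathcal K}|U_nf-EU_nf|\le C\big(n^{-1/2}\|\bar F\|_2+n^{-1}\|F\|_2\big),$$
where $C$ depends only on the VC index. This is Corollary 5.6 of Chen and Kato (2020), applied to the two terms of the Hoeffding decomposition.

**(F4)** Assume A1. Let $t_\gamma(u)\le R$ be the distance from $u$ to the complement of the range of $\gamma^TX$, and put $\kappa=\rho/(2R)\le1/2$. If $t_\gamma(u)>0$, there is a point $x_u$ with
$$\gamma^Tx_u=u,\qquad\mathcal B(x_u,\kappa t_\gamma(u))\subset\mathcal X .$$
To see this, move from the center of the ball in A1 straight towards a maximizer or minimizer of $\gamma^Tx$ on $\mathcal X$, and use convexity. It follows that the density of $\gamma^TX$ lies between $c\,t_\gamma^{d-1}$ and $C$. Also, $|t_\gamma-t_{\alpha_0}|\le R\|\gamma-\alpha_0\|$.

## B. The local bandwidth and the information

In this section $\psi$ is nondecreasing, $|\psi|\le K_0$, $\mu=d\psi$, $h=h_{n,\psi}$ and $\Delta=\Delta_\psi$. The *knots* of a compact interval $J$ are $u_0=\min J$ and $u_{k+1}=u_k+\ell_k$, where $\ell_k=h(u_k)/20$. The index $k$ runs over all values with $u_k\in J$.

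**Lemma 1.**

(a) *The function $h$ is 1-Lipschitz, and $h\ge c/n$. If $s<h(u)$, then $\Delta(u,s)<(ns)^{-1/2}$. If $s>h(u)$ and $h(u)<1$, then $\Delta(u,s)\ge\{nh(u)\}^{-1/2}$.*

(b) *For $m\le n$, we have $h\le h_{m,\psi}\le(n/m)h$. If $|\phi'-1|\le1/2$, then $\frac12h\circ\phi\le h_{n,\psi\circ\phi}\le2h\circ\phi$.*

(c) *With $C$ depending on the length of $J$, we have $h(v)^{-2}\le CI_n(\psi;J)$ for all $v\in J$, and $\sum_k\ell_k^{-2}\le CI_n(\psi;J)$.*

*Proof.* Parts (a) and (b) follow from the definition, since $\Delta(u,s)$ is nondecreasing in $s$, is at most $2K_0$, and satisfies
$$\Delta(v,s+|u-v|)\ge\Delta(u,s),\qquad\Delta(\phi(u),s/2)\le\Delta_{\psi\circ\phi}(u,s)\le\Delta(\phi(u),2s).$$
For (c), we have $h\le2h(v)$ on $J\cap[v-h(v),v+h(v)]$, and this set has length at least $ch(v)$. This gives the first bound, which also handles the last term of the sum. Every other block $[u_k,u_{k+1}]$ lies in $J$, and $h\le21\ell_k$ on it. ∎

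**Lemma 2.** *Let $t$ be the distance to the complement of a bounded interval. Let $p\ge3$, $\delta\ge0$ and $H=h+\delta$. With $C$ depending only on $p$ and the length of the interval,*
$$\int t^pH^{-3}\,du\le C\Big(1+\sqrt n\int t^pH^{-3/2}\,d\mu\Big).$$

*Proof.* The points with $h(u)=1$ or $H(u)>t(u)/4$ contribute at most $C$. At any other $u$, Lemma 1(a) gives
$$1\le\sqrt{nH(u)}\ \mu\big([u-2H(u),u+2H(u)]\big).$$
For $v$ in this interval, $t(u)\le2t(v)$ and $H(v)+|u-v|\le5H(u)$. By Fubini's theorem, these points contribute at most
$$C\sqrt n\int t(v)^p\int\{H(v)+|u-v|\}^{-5/2}\,du\,\mu(dv)\le C\sqrt n\int t^pH^{-3/2}d\mu .\qquad∎$$

*Proof of Proposition 1.* (i) The upper bound is Lemma 2 with $\delta=0$, $p=3$ and the interval $[a-2,b+2]$. On the $k$th block, $h\ge\ell_k$ and $\mu([u_k,u_{k+1}])\le\Delta(u_k,2\ell_k)\le(n\ell_k)^{-1/2}$. Hence $\sqrt n\int_Jh^{-3/2}d\mu\le\sum_k\ell_k^{-2}$, and Lemma 1(c) gives the lower bound.

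(ii) The upper bound follows from (i) and $h\ge c/n$. Let $\bar\psi_n$ interpolate $\psi$ linearly between the knots. Its increments $D_k$ satisfy $D_k\le(n\ell_k)^{-1/2}$, so
$$\int\bar\psi_n'^{\,2}=\sum_kD_k^2/\ell_k\le CI_n/n .\tag{1}$$
The Cauchy–Schwarz inequality now gives the lower bound.

(iii) At every point where $\psi$ is differentiable, the definition gives $h(u)^{-3}/n\to4\psi'(u)^2$. By Lemma 1(a), $h^{-3}/n\le1+4(\mathsf M\psi')^2$, where $\mathsf M$ is the Hardy–Littlewood maximal operator. It is bounded on $L_2$, so dominated convergence applies.

For the converse, $\int_J(\bar\psi_n-\psi)^2\le\sum_k\ell_kD_k^2\le2K_0n^{-1/2}$. By (1) and weak compactness, $\psi$ agrees almost everywhere on $J$ with an absolutely continuous function whose derivative is in $L_2$. By monotonicity, they agree on all of $(a,b)$.

(iv) At a jump of size $A$ at $v$, we have $h(v)\le1/(nA^2)$, and Lemma 1(c) applies. If $\psi$ is continuous, it is uniformly continuous, so $n\inf h\to\infty$ by Lemma 1(a). Now use (i). ∎

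## C. The least squares estimator and the weights

Throughout Sections C and D we assume A1–A3, except in the proof of Theorem 3(i). We write $n$ for the size $m$ of each part of the sample. By Lemma 1(b), this changes the information by a factor of at most $64$.

Put $h=h_{n,\psi_0}$, $\Delta=\Delta_{\psi_0}$, $\mu=d\psi_0$ and $t=t_{\alpha_0}$. Fix nonrandom $\delta$ and $\gamma$ with
$$1/n\le\delta\le2,\qquad\|\gamma-\alpha_0\|\le\delta .$$
We drop the subscripts $\gamma,\delta$, write $\hat\Delta=\Delta_{\hat\psi}$, and define
$$H=h+\delta,\qquad S(\delta)=\sqrt n\int t^{11d}(h+\delta)^{-3/2}\,d\mu .$$

**Lemma 3.** *Suppose $R\delta\le s\le t(u)/5$, and put $L=ns\,t(u)^{d-1}$. There are an event $\Omega$ and a random variable $M\geq0$ with $P(\Omega^c)\le CL^{-3}$ and $E(M^61_\Omega)\le CL^{-3}$ such that, on $\Omega$,*
$$\hat\Delta(u,2s)\le\Delta(u,4s)+M,\qquad\hat\Delta(u,3s)\ge\Delta(u,s)-M .$$

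*Proof.* On the two windows $[u+2s,u+3s]$ and $[u-3s,u-2s]$ we have $t_\gamma\ge t(u)/5$. By (F4), the number of projections $\gamma^TX_i$ in each window is binomial with mean at least $cL$. Let $\Omega$ be the event that both counts are at least half their means. Then $P(\Omega^c)\le2e^{-cL}\le CL^{-3}$.

Order the observations by $\gamma^TX_i$, and let those in the right window have positions $k,\dots,l$. The true indices differ from the projections by at most $R\delta\le s$. So (F1) gives
$$\hat\psi(u+2s)\le\max_{i\le k}\bar Y_{i:l}\le\psi_0(u+4s)+\max_{i\le k}|\bar\varepsilon_{i:l}|,$$
$$\hat\psi(u+3s)\ge\min_{i\ge l}\bar Y_{k:i}\ge\psi_0(u+s)-\max_{i\ge l}|\bar\varepsilon_{k:i}| .$$
The left window gives two symmetric inequalities. Let $M$ be the sum of the four error maxima. Every average in them has at least $cL$ terms. The moment bound follows from (F2), applied conditionally on the covariates. ∎

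**Lemma 4.** $E\int w(u)^2du\le C\{1+S(\delta)\}$.

*Proof.* The function $w$ vanishes outside $[-R,R]$. By Lemma 2, it suffices to show that
$$Ew(u)^2\le C+Ct^{11d}H^{-3},\tag{2}$$
with $t,h,H$ evaluated at $u$. Note that $\hat t\le t+R\delta$.

If $t\le5R\delta$, then $w\le(6R\delta)^{7d}\delta^{-3/2}\le C$. Otherwise $\hat t\le2t$. If in addition $h\le5R\delta$, then $H\le6R\delta$, and (2) follows from $w\le(2t)^{7d}\delta^{-3/2}$.

In the remaining case, $s=\min(h,t)/5$ exceeds $R\delta$, and $s\ge ctH$. Lemmas 1(a) and 3 give $\hat\Delta(u,2s)\le(4ns)^{-1/2}+M$ on $\Omega$. Either $\hat h(u)\ge2s$, or $\{n\hat h(u)\}^{-1/2}\le\hat\Delta(u,2s)$. In both cases $\hat h(u)^{-1}\le1/s+2nM^2$ on $\Omega$. Off $\Omega$ we use $\delta^{-1}\le n$. Thus
$$E\{\hat h(u)+\delta\}^{-3}\le Cs^{-3}+Cn^3L^{-3}\le C(st^{d-1})^{-3}\le Ct^{-3d}H^{-3}.$$
Multiplying by $(2t)^{14d}$ gives (2). ∎

**Lemma 5.** *If $t(v)>0$ and $\Lambda\ge1$, then with probability at least $1-C\Lambda^{-3}$,*
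$$\hat h(v)+\delta\le C\Lambda\,t(v)^{-d}H(v).$$

*Proof.* Evaluate $t,h,H$ at $v$, and put $s=2R^d\Lambda t^{1-d}H\ge2RH$. If $s>t/5$, the claim follows from $\hat h\le1$.

Otherwise $h<1$, and Lemma 3 applies with $L\ge\Lambda nH\ge\Lambda\max(1,nh)$. By Markov's inequality, with probability at least $1-C\Lambda^{-3}$, the event $\Omega$ occurs and $M\le\frac12(nh)^{-1/2}$. Then $\hat\Delta(v,3s)\ge\frac12(nh)^{-1/2}$ by Lemma 1(a). Since $s\ge2h$, this gives $3ns\,\hat\Delta(v,3s)^2\ge1$, and so $\hat h(v)\le3s$. The claim follows because $t\le R$. ∎

## D. Behavior of the rank estimator and the confidence set

We keep $\gamma$ and $\delta$ fixed, and define the drift
$$D(\alpha)=E\{Q(\alpha_0)-Q(\alpha)\mid\mathcal D_1\},\qquad D_*=\inf\{D(\alpha):\delta/4\le\|\alpha-\alpha_0\|<3\delta\}.$$

### D.1 The drift

**Lemma 6.** *For $\Lambda\ge1$, with probability at least $1-C\Lambda^{-3}$,*
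$$D_*\ge c\,\delta^2n^{-1/2}\Lambda^{-3/2}\{S(\delta)-C\Lambda^2\}.$$

*Proof.* Let $X,X'$ be independent covariates with true indices $U,U'$, and condition on $\mathcal D_1$. Then
$$D(\alpha)=E\Big[w(\gamma^TX)\{\psi_0(U)-\psi_0(U')\}\big\{\operatorname{sgn}(U-U')-\operatorname{sgn}(\alpha^TX-\alpha^TX')\big\}\Big].$$
The integrand is nonnegative. By Fubini's theorem,
$$D(\alpha)\ge2\int E\big[w(\gamma^TX)\,1\{U'<v<U,\ \alpha^TX<\alpha^TX'\}\big]\,\mu(dv).\tag{3}$$

Fix $\alpha$ with $\delta/4\le\|\alpha-\alpha_0\|<3\delta$, and $v$ with $t=t(v)>0$. Take $x_v$ from (F4), for the direction $\alpha_0$. Consider the wedge
$$\mathcal W=\{y:\ \|y\|<\kappa t/2,\ \ \alpha_0^Ty>0>\alpha^Ty\}.$$
Its opening angle is at least $\delta/4$, so its volume is at least $c\delta t^d$. The event $\{X\in x_v+\mathcal W,\ X'\in x_v-\mathcal W\}$ therefore has probability at least $c\delta^2t^{2d}$. It implies the event in (3).

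On this event, $0<U-v<(\alpha_0-\alpha)^T(X-x_v)\le R\delta$. Hence $|\gamma^TX-v|\le2R\delta$. As $\hat h$ is 1-Lipschitz,
$$\hat h(\gamma^TX)+\delta\le3R\{\hat h(v)+\delta\}.$$
Let $E_v$ be the event that $\mathcal D_1$ has a covariate in each of the two caps
$$\{x\in\mathcal B(x_v,\kappa t):\ \pm\gamma^T(x-x_v)\ge3\kappa t/4\}.$$
Then $P(E_v^c)\le2\exp(-cnt^d)$. On $E_v$ we have $\hat t(\gamma^TX)\ge\kappa t/4$ for all $X\in x_v+\mathcal W$. The event $E_v$ does not depend on $\alpha$, so (3) yields
$$D_*\ge c\delta^2\int t(v)^{9d}\,1_{E_v}\,\{\hat h(v)+\delta\}^{-3/2}\,\mu(dv).\tag{4}$$

Let $A=\{v:nt(v)^d\ge\Lambda\}$. For $v\in A$, let $G_v$ be the intersection of $E_v$ with the event in Lemma 5. Then $P(G_v^c)\le C\Lambda^{-3}$. On $G_v$, the integrand in (4) is at least $c\Lambda^{-3/2}t^{11d}H^{-3/2}$. By Fubini's theorem and Markov's inequality, with probability at least $1-C\Lambda^{-3}$,
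$$\int_A1_{G_v}\,t^{11d}H^{-3/2}\,d\mu\ge\frac12\int_At^{11d}H^{-3/2}\,d\mu .$$
Outside $A$, we have $t^{11d}\le C\Lambda^2n^{-2}$ and $H^{-3/2}\le n^{3/2}$. So the complement of $A$ contributes at most $C\Lambda^2$ to $S(\delta)$. ∎

### D.2 The fluctuations

Define
$$Z=\sup_{\|\alpha-\alpha_0\|<3\delta}|Q(\alpha_0)-Q(\alpha)-D(\alpha)|,$$
and let $Z'$ be the same quantity for $Q'$. Put
$$F_0(x,x')=\{w(\gamma^Tx)+w(\gamma^Tx')\}\,1\{|\gamma^T(x-x')|\le8R\delta\},$$
$$V^2=\sum_{i\in\mathcal D_3}\Big\{\frac2{n(n-1)}\sum_{k\in\mathcal D_3,\,k\ne i}F_0(X_i,X_k)\Big\}^2 .$$
If $\|\alpha-\alpha_0\|<3\delta$ and the signs of $\alpha^T(x-x')$ and $\alpha_0^T(x-x')$ differ, then $|\gamma^T(x-x')|\le8R\delta$. Consequently, $V$ bounds the norm of the coefficient vector in Section 4.2 whenever both directions being compared are within $3\delta$ of $\alpha_0$.

**Lemma 7.** *The conditional means of $Z$, $Z'$ and $V$ given $\mathcal D_1$ are at most $C\delta n^{-1/2}(\int w^2)^{1/2}$.*

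*Proof.* The supremum defining $Z$ may be restricted to $\mathcal A$. Indeed, $D$ is continuous, and $Q(\alpha)$ is the average of the values of $Q$ on two open cells adjacent to $\alpha$, reached by perturbing $\alpha$ in two opposite generic directions.

The difference $Q(\alpha_0)-Q(\alpha)$ is a U-statistic with kernel
$$\tfrac12\{w(\gamma^Tx)+w(\gamma^Tx')\}(y-y')\big[\operatorname{sgn}\{\alpha_0^T(x-x')\}-\operatorname{sgn}\{\alpha^T(x-x')\}\big].$$
These kernels form a VC-subgraph class whose index depends only on $d$ (van der Vaart and Wellner, 1996, Lemmas 2.6.15 and 2.6.18). An envelope is $F=F_0(x,x')(|y|+|y'|)$.

The density of $\gamma^TX$ and $E(Y^2|X)$ are bounded. Hence $\|F\|_2^2\le C\delta\int w^2$, and
$$\bar F(x,y)\le C(1+|y|)\Big\{\delta\,w(\gamma^Tx)+\int_{|u-\gamma^Tx|\le8R\delta}w(u)\,du\Big\}.$$
Young's inequality gives $\|\bar F\|_2^2\le C\delta^2\int w^2$. Since $\delta\ge1/n$, (F3) proves the claim for $Z$ and $Z'$.

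The same two norm bounds hold for $F_0$. Expanding the square gives $E(V^2|\mathcal D_1)\le C(n^{-1}\|\bar F_0\|_2^2+n^{-2}\|F_0\|_2^2)$, which proves the claim for $V$. ∎

**Proposition 2.** *Let $r=I_n(\psi_0;J_\eta)^{-1/2}$ and suppose $\delta\ge r$. Then*
$$P(Z+2Z'+\zeta V\ge D_*)\le C(1+\zeta)(r/\delta)^{1/6}.$$

*Proof.* We may assume that $r/\delta$, and hence $r$, is below a small constant. On $J_\eta$ we have $t\ge\eta$, and $r\le Ch$ by Lemma 1(c). So Lemma 2 gives
$$1+S(r)\ge c\int_{J_\eta}(h+r)^{-3}\ge cr^{-2},$$
and therefore $S(r)\ge cr^{-2}$. The function $\delta\mapsto\delta^{3/2}S(\delta)$ is nondecreasing. Hence
$$T:=\delta^2S(\delta)\ge\delta^{1/2}r^{3/2}S(r)\ge c(\delta/r)^{1/2}.$$
In particular $T$ is large, and $S(\delta)\ge T/4$.

Apply Lemma 6 with $\Lambda=T^{1/9}$. Except with probability $CT^{-1/3}$, it gives $D_*\ge cn^{-1/2}T^{5/6}$. By Lemmas 4 and 7,
$$E(Z+2Z'+\zeta V)\le C(1+\zeta)\,n^{-1/2}T^{1/2}.$$
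Markov's inequality bounds the required probability by $C(1+\zeta)T^{-1/3}$. ∎

### D.3 Proofs of Theorems 1 and 3

*Proof of Theorem 1 and Theorem 3(ii).* For Theorem 1, take $\zeta=0$. By Proposition 1(ii), $r\ge c/n$. So we may assume that $x$ is large enough for $xr/32\ge\max(r,1/n)$. Let $k$ be the smallest index with $32\delta_k\le xr$. If $k=0$, there is nothing to prove. Otherwise $\delta_j\ge\max(r,1/n)$ for all $j<k$, and in particular $k\le j_n+1$.

At most $5^d$ points of $\Gamma_j$ lie within $\delta_j$ of $\alpha_0$. Let $\mathcal G$ be the event that $Z+2Z'+\zeta V<D_*$ for all these points $\gamma$, with $\delta=\delta_j$, and for all $j<k$. By Proposition 2,
$$P(\mathcal G^c)\le C(1+\zeta)\sum_{j<k}(r/\delta_j)^{1/6}\le C(1+\zeta)x^{-1/6}.$$

We show by induction that, on $\mathcal G$, $\|\gamma_j-\alpha_0\|\le\delta_j$ for all $j\le k$. This holds for $j=0$. Suppose it holds for some $j<k$, and let $Q,D,Z$ refer to $(\gamma_j,\delta_j)$. The point $\alpha_0$ is interior to the search region, and almost surely $Q$ is constant near $\alpha_0$. Hence $Q(\beta_j)\ge Q(\alpha_0)$. Since $\|\beta_j-\alpha_0\|<3\delta_j$, it follows that
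$$D(\beta_j)\le Z<D_* .\tag{5}$$
Thus $\|\beta_j-\alpha_0\|<\delta_j/4$. Rounding to $\Gamma_{j+1}$ adds at most $\delta_j/4$, which completes the induction.

At every stage, $\|\gamma_{j+1}-\gamma_j\|\le9\delta_j/4$. Summing over $j\ge k$ gives $\|\hat\alpha_n-\alpha_0\|\le6\delta_k\le xr$ on $\mathcal G$. This proves Theorem 1.

Now let $\|\alpha-\hat\alpha_n\|>16\delta_k$. The stage $j$ at which $\alpha$ is tested has $\delta_j\ge32\delta_k$. So on $\mathcal G$ we have $\delta_j/4<\|\alpha-\alpha_0\|<2\delta_j$. By (5),
$$Q'(\beta_j)-Q'(\alpha)\ge D(\alpha)-D(\beta_j)-2Z'\ge D_*-Z-2Z'>\zeta V .$$
Hence $\alpha$ is rejected, and $\operatorname{diam}\mathcal C_n\le32\delta_k\le xr$ on $\mathcal G$. ∎

*Proof of Theorem 3(i).* Condition on $\mathcal D_1$, $\mathcal D_2$ and the covariates in $\mathcal D_3$. If $\alpha_0$ is tested at all, the coefficients $c_i=c_i(\alpha_0)$ are now fixed. Write $\psi_i=\psi_0(\alpha_0^TX_i)$. For every pair,
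$$(\psi_i-\psi_k)\operatorname{sgn}\{\beta_j^T(X_i-X_k)\}\le|\psi_i-\psi_k|=(\psi_i-\psi_k)\operatorname{sgn}\{\alpha_0^T(X_i-X_k)\}.$$
The weights are nonnegative, so $\sum_ic_i\psi_i\le0$. Rejection therefore implies $\sum_ic_i\varepsilon_i>\zeta(\sum_ic_i^2)^{1/2}$. This has probability at most $q$, by Chebyshev's inequality in the first case and Hoeffding's inequality in the second. ∎

## E. The lower bound

Write $d_H^2(P,\tilde P)=\int(\sqrt{dP}-\sqrt{d\tilde P})^2$. This quantity is jointly convex and subadditive over products, and $d_H$ bounds the total variation distance.

The next lemma shows how averaging over a random link hides a small shift. Its bound involves the square of the *mean absolute* difference of the regression functions. For a known link, the mean *squared* difference would appear instead. The proof uses the standard second moment computation for Gaussian mixtures (Ingster and Suslina, 2003).

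**Lemma 8.** *Let $f,\tilde f$ be jointly distributed random vectors in $\mathbb R^N$, with all coordinates in a fixed interval of length $a$. Suppose $E|\tilde f_i-f_i|\le a\theta$ for each $i$. Let $P$ and $\tilde P$ be the corresponding mixtures of $N(f,I)$ and $N(\tilde f,I)$. Then $d_H^2(P,\tilde P)\le\theta^2\exp(3Na^2)$.*

*Proof.* Translate so that $Ef=0$. All coordinates are then at most $a$ in absolute value. Let $\mathcal L$ and $\tilde{\mathcal L}$ be the densities of the mixtures with respect to $P_*=N(0,I)$. Jensen's inequality gives $\mathcal L\ge\exp(-Na^2/2)$, so
$$d_H^2(P,\tilde P)\le e^{Na^2/2}\int(\tilde{\mathcal L}-\mathcal L)^2\,dP_* .$$
Put $g=\tilde f-f$ and $f_s=f+sg$, and let primes denote an independent copy. The likelihood ratios of $N(v,I)$ and $N(v',I)$ have inner product $e^{\langle v,v'\rangle}$ in $L_2(P_*)$. Therefore
$$\begin{aligned}\int(\tilde{\mathcal L}-\mathcal L)^2dP_*&=E\int_0^1\!\!\int_0^1\partial_s\partial_{s'}e^{\langle f_s,f'_{s'}\rangle}\,ds\,ds'\\&=E\int_0^1\!\!\int_0^1e^{\langle f_s,f'_{s'}\rangle}\big\{\langle g,g'\rangle+\langle g,f'_{s'}\rangle\langle f_s,g'\rangle\big\}\,ds\,ds'\\&\le e^{Na^2}\Big\{\sum_i(E|g_i|)^2+a^2\Big(\sum_iE|g_i|\Big)^2\Big\}.\end{aligned}$$
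The last line is at most $\theta^2e^{Na^2}(Na^2+N^2a^4)$. Now use $z+z^2\le e^{3z/2}$ for $z\geq0$. ∎

*Proof of Theorem 2.* We first treat Gaussian errors. Let $h=h_{n,\psi_0}$, and let $u_k,\ell_k$ be the knots and block lengths of $[-R,R]$. Put $\delta=\|\alpha_1-\alpha_0\|=2c_0\nu r_n$. By Lemma 1(c), for small $c_0$ we have $R\delta\le\ell_k$ for all $k$.

*Step 1: random deformations.* Define
$$B_k=[u_k,u_{k+1}),\qquad B_k^*=[u_k-3\ell_k,\,u_k+4\ell_k].$$
Suppose $k<l$ and $B_k^*$ meets $B_l^*$. Since $\ell_l\le\ell_k+(u_l-u_k)/20$, we get $u_l-u_k\le8.24\,\ell_k$. The intermediate blocks then have length at least $0.588\,\ell_k$, so $l-k\le14$. Thus the sets $B_k^*$ with $k$ in a given residue class modulo $15$ are disjoint.

Fix a $C^1$ function $\chi$ with $0\le\chi\le1$ and $|\chi'|\le2$, equal to $1$ on $[-1,2]$ and to $0$ outside $[-2,3]$. Let $\xi_k$ be independent and uniform on $[-1,1]$, and set
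$$\phi_\xi(u)=u+\frac\nu{30}\sum_k\xi_k\,\ell_k\,\chi\Big(\frac{u-u_k}{\ell_k}\Big).$$
At most $15$ terms are nonzero at any point, and $h\ge16\ell_k$ on $B_k^*$. Hence $|\phi_\xi'-1|\le\nu$ and $|\phi_\xi(u)-u|\le\nu h(u)/32$. In particular, $\phi_\xi\in\Phi_{n,\nu}$.

*Step 2: changing the index in fifteen stages.* Put $U_i=\alpha_0^TX_i$ and $\tilde U_i=\alpha_1^TX_i$, so that $|\tilde U_i-U_i|\le R\delta$. For $l=0,\dots,15$, let $U_i^l=\tilde U_i$ if $U_i\in B_k$ with $(k\bmod15)<l$, and let $U_i^l=U_i$ otherwise. Let $P^l$ be the law of the sample when $Y_i$ has conditional mean $\psi_0(\phi_\xi(U_i^l))$, averaged over $\xi$. Then $P^0$ and $P^{15}$ are the two mixtures that we need to compare.

To compare $P^l$ with $P^{l+1}$, condition on the covariates and on all $\xi_k$ with $k\not\equiv l$. For $k\equiv l$, the variable $\xi_k$ affects only observations with $U_i\in B_k^*$. These groups of observations are disjoint. So both conditional laws are products over the groups, times a common factor for the remaining observations.

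*Step 3: one group.* Let $N_k$ be the size of group $k$. Within this group, all values $\phi_\xi(U_i)$ and $\phi_\xi(\tilde U_i)$ lie within $6\ell_k$ of $u_k$. So all conditional means lie in an interval of length $a_k=\Delta_{\psi_0}(u_k,6\ell_k)$, and Lemma 1(a) gives
$$a_k\le C\min\{1,(n\ell_k)^{-1/2}\}.\tag{6}$$

The means under $P^l$ and $P^{l+1}$ differ only if $U_i\in B_k$. In that case the $k$th bump equals $1$ at both $U_i$ and $\tilde U_i$. The two means are then $\psi_0(p+z)$ and $\psi_0(\tilde p+z)$, where $|p-\tilde p|\le2R\delta$ and $z$ is uniform on $[-\nu\ell_k/30,\nu\ell_k/30]$. By monotonicity, the integral of their absolute difference over $z$ is at most $|p-\tilde p|a_k$. Their mean absolute difference is therefore at most $a_k\theta_k$, where
$$\theta_k=\frac{30R\delta}{\nu\ell_k}.$$

*Step 4: summation.* By convexity, subadditivity and Lemma 8,
$$d_H^2(P^l,P^{l+1})\le\sum_{k\equiv l}\theta_k^2\,E\exp(3N_ka_k^2/\sigma^2).$$
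The count $N_k$ is binomial with mean at most $Cn\ell_k$. By (6), the expectation is at most $\exp(Cn\ell_ka_k^2)\le C$. The triangle inequality and Lemma 1(c) now give
$$d_H(P^0,P^{15})\le\frac{C\delta}\nu\Big(\sum_k\ell_k^{-2}\Big)^{1/2}\le\frac{C\delta}{\nu r_n}\le\frac15,$$
if $c_0$ is small enough. Every test between $P^0$ and $P^{15}$ then has an error probability of at least $2/5$ under one of them. Applying this to the test that chooses the $\alpha_l$ nearer to $\tilde\alpha_n$ proves the theorem for Gaussian errors.

For binary responses, let $\mathsf q$ be the standard normal quantile function. Then $Y$ can be generated as $1\{Y^*>0\}$, where $Y^*$ follows the Gaussian model with $\sigma=1$ and link $\mathsf q\circ\psi_0\circ\phi_\xi$. Since $\mathsf q$ is increasing and Lipschitz on $[\tau,1-\tau]$, the increments of $\mathsf q\circ\psi_0$ also satisfy (6). Steps 2–4 therefore apply to $Y^*$. Passing from $Y^*$ to $Y$ cannot increase $d_H$. ∎

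*Proof of Corollary 1.* Constants may now depend on $\psi_0$. Decrease $\eta$ so that $\eta\le\rho/2$ and $\psi_0$ is not constant on $J_\eta$. For $u\notin J_\eta$ and $s\le\eta$, Assumption A4 gives $\Delta_{\psi_0}(u,s)\le Cs$. Hence $h_{n,\psi_0}(u)^{-3}\le Cn$ there. By Proposition 1(ii),
$$I_n(\psi_0;J_\eta)\asymp I_n(\psi_0;[-R,R])\asymp I_n(\psi_0;[-R-1,R+1]).\tag{7}$$

(i) By Lemma 1(a) and (b), $h_{n,\psi_0\circ\phi}\asymp h_{n,\psi_0}$ uniformly over $\phi\in\Phi_{n,\nu}$. Also $r_n\to0$, so for large $n$ the interval $J_\eta$ stays at distance $\eta/2$ from the ends of the range of $\alpha_1^TX$. The claim follows from Theorem 1 and (7).

(ii) This follows from Proposition 1(ii)–(iv).

(iii) The set in question is contained in the union over $N$ of the sets
$$\mathcal E_N=\big\{(\alpha,\phi):\ P_{\alpha,\psi_0\circ\phi}(\|\tilde\alpha_n-\alpha\|>s_n)\le1/3\ \text{ for all }n\ge N\big\}.$$
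The link has at most countably many discontinuities and $X$ has a density. So for each $n$, the law of the sample is continuous in $(\alpha,\phi)$ in total variation. By Fatou's lemma, $\mathcal E_N$ is closed.

Suppose that $\mathcal E_N$ contains a neighborhood of $(\alpha,\phi)$. Apply the proof of Theorem 2 at index $\alpha$ and link $\psi_0\circ\phi$. The maps $\phi_\xi$ equal the identity outside $[-R-1,R+1]$, and $\phi'$ is uniformly continuous on compact sets. So for a small fixed $\nu$, all the pairs $(\alpha_l,\phi\circ\phi_\xi)$ lie in that neighborhood, for every $n$. By Lemma 1(b) and (7), the lower bound for this link is at least $c\nu r_n$, which eventually exceeds $s_n$. Since $2/5>1/3$, this is a contradiction. Each $\mathcal E_N$ is therefore nowhere dense. ∎
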